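\documentclass[12pt]{amsart}
\usepackage{amssymb}

\allowdisplaybreaks

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{conjecture}[equation]{Conjecture}

\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}

\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Sv}{\mathbb{S}_v}
\newcommand{\St}{\widetilde{S}}
\newcommand{\Tt}{\widetilde{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fk}{\mathfrak{k}}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\wt}{wt}

\begin{document}

\title[Zeros of $v$-adic Multiple Zeta Functions]{Non-trivial Zeros of $v$-adic Multiple Zeta Functions in Positive Characteristic}
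\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shen conjectured that Thakur's $v$-adic multiple zeta functions over $\FF_q[\theta]$ have only trivial zeros. In this paper, we disprove the conjecture for every prime $v$ of degree at least two and in every depth at least two. We also show that in depth one it holds for $v$ exactly when the relative class number of the $v$-th cyclotomic function field is prime to the characteristic. Moreover, we give a corrected description of the zeros at negative integers. We prove it for all primes in depth two and, for any given tuple of higher depth, for all but finitely many primes.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
The Riemann zeta function vanishes at a negative integer if and only if that integer is even. Kubota and Leopoldt interpolated the values at negative integers $p$-adically, and the zeros of the resulting functions reflect the class groups of cyclotomic fields. The present paper concerns the zeros of the function field counterparts of these $p$-adic functions in one and in several variables.

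Let $\FF_q$ be a finite field with $q=p^f$ elements, where $p$ is a prime. We put $A:=\FF_q[\theta]$ and write $A_{+,d}$ for the set of its monic elements of degree $d$. An integer is called \emph{$q$-even} if it is divisible by $q-1$, and \emph{$q$-odd} otherwise. For $k\in\ZZ$ and $\fs=(s_1,\dots,s_r)\in\ZZ^r$, we set
\[
S_d(k):=\sum_{a\in A_{+,d}}a^{k},\qquad
\zeta_A(\fs):=\sum_{d_1>\dots>d_r\geq 0}S_{d_1}(-s_1)\cdots S_{d_r}(-s_r).
\]
Our $S_d(k)$ is often denoted by $S_d(-k)$ in the literature. The element $\zeta_A(\fs)\in\FF_q((1/\theta))$ is Thakur's multiple zeta value of depth $r$ \cite[\S 5.10]{ThakurBook}.

At a negative integer $s$, the value $\zeta_A(s)$ is zero precisely when $s$ is $q$-even, as was shown by Goss \cite{Goss79} (see also \cite[\S 5.3]{ThakurBook}). In 2009, Thakur \cite{Thakur09} showed that $\zeta_A$ has no zeros at tuples of positive integers. For $r\geq 2$, Shi \cite{Shi} proved that $\zeta_A$ vanishes at a tuple of negative integers only if every term of its defining series vanishes.

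\subsection{$v$-adic multiple zeta functions}
We fix a monic irreducible $v\in A$ of degree $\delta$ and let $A_v$ be the completion of $A$ at $v$. Any $a\in A$ prime to $v$ factors in $A_v$ as $\omega(a)\langle a\rangle$, where $\omega(a)^{q^{\delta}-1}=1$ and $\langle a\rangle\equiv 1 \pmod v$. The group
\[
\Sv:=\ZZ/(q^{\delta}-1)\ZZ\times\ZZ_p
\]
contains $\ZZ$ diagonally as a dense subgroup. For $s=(i,y)\in\Sv$ we put $a^{s}:=\omega(a)^i\langle a\rangle^{y}$, and we call $s$ $q$-even or $q$-odd according as $i$ is. Following Goss \cite{Goss79} for $r=1$ and Thakur \cite{ThakurBook} in general, we define
\[
\St_d(s):=\sum_{a\in A_{+,d},\ v\nmid a}a^{s}
\]
and, for $\fs=(s_1,\dots,s_r)\in\Sv^r$,
\begin{equation}\label{E:zetav}
\zeta_v(\fs):=\sum_{d_1>\dots>d_r\geq 0}\St_{d_1}(-s_1)\cdots \St_{d_r}(-s_r)\in A_v.
\end{equation}
If $d>N\delta$, then every residue class modulo $v^N$ contains $q^{d-N\delta}$ elements of $A_{+,d}$, so $v^N$ divides $\St_d(s)$. Hence \eqref{E:zetav} converges uniformly and $\zeta_v$ is continuous on $\Sv^r$.

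For $r\geq 2$, we say that $\fs\in\Sv^r$ is a \emph{trivial zero} if every term of \eqref{E:zetav} is zero. In 2019, Shen \cite{Shen} proved that when $\delta=1$ and $r\geq 2$, all zeros of $\zeta_v$ at negative integers are trivial, and proposed the following.

\begin{conjecture}[{Shen \cite[\S 2]{Shen}}]\label{C:Shen}
Let $v$ be any monic prime of $A$ and let $\fs\in\Sv^r$. Then $\zeta_v(\fs)=0$ if and only if either $r\geq 2$ and $\fs$ is a trivial zero, or $r=1$ and $\fs$ is $q$-even.
\end{conjecture}

In \cite{Shen} the trivial zeros are an explicit set of integer tuples, at each of which all terms of \eqref{E:zetav} vanish. Our definition includes all of these, so a zero which is non-trivial in our sense is also non-trivial in the sense of \cite{Shen}.

For an integer $k\geq 0$, let $\sigma(k)$ be the sum of its digits in base $q$ and set
\[
\lambda(k):=\Big\lfloor \min_{0\leq i<f}\frac{\sigma(p^ik)}{q-1}\Big\rfloor .
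\]
Thus $\lambda(0)=0$ and $\lambda(q-1)=1$, while $\lambda(k)\geq 1$ for every positive $q$-even $k$. Our first result disproves Conjecture \ref{C:Shen} at every prime of degree greater than one.

\begin{theorem}\label{T:families}
Assume that $\delta\geq 2$. Let $n$ be a positive $q$-even integer with $\lambda(n)<\delta$, for instance $n=q-1$.
\begin{itemize}
\item[(i)] If $r\geq 2$ and $m\geq 0$ satisfies $\lambda(m)=0$, then
\[
\zeta_v(s_1,\dots,s_{r-2},-m,-n)=0\quad\text{for all } s_1,\dots,s_{r-2}\in\Sv.
\]
\item[(ii)] If $m$ is a positive $q$-even integer with $\lambda(m)=1$, then
\[
\zeta_v(-m,s,-n)=0\quad\text{for all } s\in\Sv.
\]
\end{itemize}
Each of these families contains non-trivial zeros. In particular, Conjecture \ref{C:Shen} fails for $v$ in every depth $r\geq 2$.
\end{theorem}

In depth one the answer depends on the arithmetic of $v$. Let $h_v^{-}$ be the class number of the $v$-th cyclotomic function field divided by that of its maximal real subfield (see \cite[Chap.~16]{Rosen}). The next theorem is a consequence of Goss's analogue of Kummer's criterion \cite{Goss82}, applied at the torsion points of $\Sv$.

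\begin{theorem}\label{T:depth1}
Conjecture \ref{C:Shen} holds for $v$ in depth one if and only if $p\nmid h_v^{-}$. If $q>2$, then it fails in depth one for every prime factor $v$ of $\theta^{q^m}-\theta-1$ with $m\geq 1$, and hence for infinitely many $v$.
\end{theorem}

The existence of infinitely many irregular primes in $A$ goes back to Feng \cite{Feng}.

\subsection{Zeros at negative integers}
Our next result is a converse to Theorem \ref{T:families}. We call $\fk=(k_1,\dots,k_r)\in\ZZ_{\geq 1}^r$, with $r\geq 2$, \emph{exceptional for $v$} if $k_r$ is $q$-even, $\lambda(k_r)<\delta$, and one of the following holds:
\begin{itemize}
\item[(E1)] $\lambda(k_{r-1})=0$;
\item[(E2)] $r=3$, $k_1$ is $q$-even and $\lambda(k_1)=1$.
\end{itemize}
No tuple is exceptional when $\delta=1$, in agreement with Shen's theorem.

\begin{theorem}\label{T:class}
Let $\delta\geq 2$, $r\geq 2$ and $\fk\in\ZZ_{\geq 1}^r$. Assume that at least one of the following conditions holds:
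\begin{itemize}
\item[(i)] $\delta\cdot\min_i k_i>\lambda(k_1)k_1+\dots+\lambda(k_r)k_r$;
\item[(ii)] $r=2$;
\item[(iii)] $q$ is prime, and either $r=3$ or $k_2,\dots,k_{r-1}$ are all $q$-odd.
\end{itemize}
Then $\zeta_v(-\fk)=0$ if and only if $-\fk$ is a trivial zero or $\fk$ is exceptional for $v$.
\end{theorem}

For a fixed tuple $\fk$, condition (i) excludes only finitely many primes. For a fixed prime, we prove that the non-vanishing predicted by Conjecture \ref{C:Shen} holds generically.

\begin{theorem}\label{T:dense}
For every $v$ and every $r\geq 2$, the function $\zeta_v$ is non-zero on a dense open subset of $\Sv^r$.
\end{theorem}

\begin{remark}
We expect the conclusion of Theorem \ref{T:class} to hold without any of the conditions (i)--(iii), but we have not proved this. The arguments of Shi and Shen single out one term of smallest $\theta$-adic valuation. For $\delta\geq 2$ such a term need not exist, because the valuation of $\St_d(k)$ drops back to zero at $d=\delta$. We therefore cut the series at $\delta$, treat each piece $\theta$-adically, and use degrees to rule out cancellation between the pieces. The conditions (i)--(iii) are needed only in this last step.
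\end{remark}

\subsection{Outline of the Paper}
In \S 2 we recall the theorems of Sheats and Shi on power sums and deduce the degrees and the $\theta$-adic valuations of the sums $\St_d(k)$. In \S 3 we construct the non-trivial zeros and prove Theorems \ref{T:families} and \ref{T:depth1}. In \S 4 we decompose $\zeta_v(-\fk)$ into $r+1$ products, decide when all of them vanish (Proposition \ref{P:allzero}), and prove Theorems \ref{T:class} and \ref{T:dense}.

\section{Power Sums}

\subsection{Preliminaries}
Throughout this section $k$ is a positive integer. We write $\ord_\theta$ for the $\theta$-adic valuation on $A$, with $\ord_\theta 0=\infty$. All sequences indexed by $d$ are understood to be zero for $d<0$.

Let $\cU_d(k)$ be the set of tuples $\mathbf{m}=(m_0,\dots,m_d)\in\ZZ_{\geq 0}^{d+1}$ such that $m_1,\dots,m_d$ are positive and $q$-even, and $m_0+\dots+m_d=k$ with no carries in base $p$. Put
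\[
\wt(\mathbf{m}):=dm_0+(d-1)m_1+\dots+m_{d-1}.
\]
Expanding $a^k$ and summing over the coefficients of $a$ gives Carlitz's formula \cite{Carlitz}
\begin{equation}\label{E:Carlitz}
S_d(k)=(-1)^d\sum_{\mathbf{m}\in\cU_d(k)}\binom{k}{m_0,\dots,m_d}\theta^{\wt(\mathbf{m})},
\end{equation}
in which the multinomial coefficients are non-zero modulo $p$. We set
\[
g_d(k):=\deg S_d(k),\qquad \nu_d(k):=\ord_\theta S_d(k),
\]
and omit $k$ from the notation when it is clear.

The following theorem is due to Sheats \cite{Sheats}; for prime $q$ see also Diaz-Vargas \cite{DV}. The formulation of part (i) is that of B\"ockle \cite[Thm.~1.2]{Bockle}, and parts (i) and (ii) are recalled in \cite[\S 2.1]{Shi}. Part (iii) is the form in which Sheats proves the Riemann hypothesis for the Goss zeta function: each side of the Newton polygon of $\sum_dS_d(k)x^d$ at infinity has horizontal length one.

\begin{theorem}[Sheats]\label{T:Sheats}
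\leavevmode
\begin{itemize}
\item[(i)] We have $S_d(k)\neq 0$ if and only if $\cU_d(k)\neq\emptyset$, if and only if $0\leq d\leq\lambda(k)$.
\item[(ii)] For such $d$, the lexicographically largest element of $\cU_d(k)$, called the greedy element, is the only element of maximal weight. Its weight is $g_d(k)$.
\item[(iii)] The sequence $g_0(k),\dots,g_{\lambda(k)}(k)$ is strictly concave.
\end{itemize}
\end{theorem}

\begin{theorem}[{Shi \cite[\S 2.2]{Shi}}]\label{T:Shi}
We have $0=\nu_0(k)\leq\nu_1(k)$, and $\nu_d(k)<\nu_{d+1}(k)$ for $1\leq d\leq\lambda(k)$.
\end{theorem}

The constant term of $S_1(k)$ is $\sum_{c\in\FF_q}c^k$, and therefore
\begin{equation}\label{E:nu1}
\nu_1(k)=0\iff k\text{ is $q$-even}.
\end{equation}

For $q$-even $k$, we define $T_d(k):=\sum_{e\leq d}S_e(k)$. Since $\zeta_A(-k)=0$, we also have $T_d(k)=-\sum_{e>d}S_e(k)$. Theorem \ref{T:Shi} then gives
\begin{equation}\label{E:ordT}
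\ord_\theta T_d(k)=\nu_{d+1}(k)\qquad (d\geq 0).
\end{equation}
In particular, $T_d(k)\neq 0$ if and only if $0\leq d<\lambda(k)$.

\subsection{Degrees}

\begin{lemma}\label{L:deg}
Let $\lambda=\lambda(k)$.
\begin{itemize}
\item[(i)] For $1\leq d\leq\lambda$, we have $g_d-g_{d-1}<k$ and $g_d-g_{d-1}\equiv k \pmod{q-1}$.
\item[(ii)] If $k$ is $q$-even, then $g_0<\dots<g_{\lambda-1}=g_\lambda$, and $\deg T_d(k)=g_d$ for $0\leq d<\lambda$.
\item[(iii)] If $q$ is prime and $k$ is $q$-odd, then $g_0<\dots<g_\lambda$.
\end{itemize}
\end{lemma}

\begin{proof}
For $\mathbf{m}\in\cU_d(k)$ with $d\geq 1$, the tuple
\begin{equation}\label{E:merge}
(m_0+m_1,m_2,\dots,m_d)
\end{equation}
lies in $\cU_{d-1}(k)$, has a positive first entry, and has weight $\wt(\mathbf{m})-m_0$. Taking $\mathbf{m}$ greedy, we get $g_{d-1}\geq g_d-m_0>g_d-k$. Moreover $\wt(\mathbf{m})\equiv dm_0\equiv dk \pmod{q-1}$. This proves (i).

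Let $k$ be $q$-even. By \eqref{E:merge}, the greedy element of $\cU_d(k)$ has a positive first entry whenever $d<\lambda$. Let $1\leq d<\lambda$ and let $\mathbf{m}$ be the greedy element of $\cU_{d-1}(k)$. Then $m_0$ is positive and $q$-even, so $(0,m_0,\dots,m_{d-1})$ belongs to $\cU_d(k)$. This tuple has weight $g_{d-1}$ and is not greedy, whence $g_{d-1}<g_d$. It follows that $\deg T_d(k)=g_d$ for $d<\lambda$. Finally, $S_\lambda(k)=-T_{\lambda-1}(k)$ gives $g_\lambda=g_{\lambda-1}$, and (ii) follows.

For (iii), let $1\leq d\leq\lambda$ and let $\mathbf{m}$ be the greedy element of $\cU_{d-1}(k)$. Each $m_i$ with $i\geq 1$ has digit sum exactly $p-1$, since otherwise a part of it with digit sum $p-1$ could be moved to $m_0$. As $k$ is $q$-odd, we have $\sigma(k)>d(p-1)$, so that $\sigma(m_0)>p-1$. Hence $m_0=m'+m''$ without carries, where $m'>0$ and $\sigma(m'')=p-1$. The tuple $(m',m'',m_1,\dots,m_{d-1})\in\cU_d(k)$ has weight $g_{d-1}+m'>g_{d-1}$.
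\end{proof}

\subsection{Power Sums Prime to $v$}
Removing the multiples of $v$, we obtain
\begin{equation}\label{E:Euler}
\St_d(k)=S_d(k)-v^kS_{d-\delta}(k).
\end{equation}
This identity also holds for $k=0$, where $S_0(0)=1$ and $S_d(0)=0$ for $d>0$. For positive $q$-even $k$, it follows that
\begin{equation}\label{E:Tt}
\Tt_d(k):=\sum_{e\leq d}\St_e(k)=-\sum_{e>d}\St_e(k)=T_d(k)-v^kT_{d-\delta}(k).
\end{equation}
For $d<\delta$ we have $\St_d(k)=S_d(k)$ and $\Tt_d(k)=T_d(k)$, and these have degree less than $\delta k$. The remaining terms are described by the next lemma.

\begin{lemma}\label{L:tilde}
Let $e\geq 0$.
\begin{itemize}
\item[(i)] If $e\leq\lambda(k)$, then $\deg\St_{\delta+e}(k)=\delta k+g_e(k)$. Otherwise $\St_{\delta+e}(k)=0$.
\item[(ii)] Let $k$ be $q$-even. If $e<\lambda(k)$, then $\deg\Tt_{\delta+e}(k)=\delta k+g_e(k)$. Otherwise $\Tt_{\delta+e}(k)=0$.
\item[(iii)] If $\delta\geq 2$, then $\ord_\theta\St_{\delta+e}(k)=\nu_e(k)$.
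\end{itemize}
\end{lemma}

\begin{proof}
The vanishing statements are immediate from \eqref{E:Euler} and \eqref{E:Tt}, so let $e\leq\lambda(k)$. By Lemma \ref{L:deg}(i), either $S_{\delta+e}(k)=0$ or $g_{\delta+e}<\delta k+g_e$. This gives (i) and, together with Lemma \ref{L:deg}(ii), it gives (ii). If $\delta\geq 2$, then $\ord_\theta v=0$ and $\nu_{\delta+e}>\nu_e$ by Theorem \ref{T:Shi}, which gives (iii).
\end{proof}

\section{Non-trivial Zeros}

\subsection{Proof of Theorem \ref{T:families}}
Since $n$ is $q$-even and $\lambda(n)\leq\delta-1$, we have
\begin{equation}\label{E:inner}
\sum_{e<d}\St_e(n)=0\qquad\text{for } d\in\{0,\delta\}.
\end{equation}
Indeed, the sum is empty for $d=0$ and equals $T_{\delta-1}(n)$ for $d=\delta$.

Suppose that $\lambda(m)=0$. By \eqref{E:Euler}, we have $\St_\delta(m)=-v^m$, and $\St_d(m)=0$ for $d\notin\{0,\delta\}$. Thus only the terms with $d_{r-1}=\delta$ contribute to $\zeta_v(s_1,\dots,s_{r-2},-m,-n)$. Summing first over $d_r$ and using \eqref{E:inner}, we obtain (i).

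To find a non-trivial zero in this family, take $s_i=-(q^r-1)$ for $i\leq r-2$. As $\lambda(q^r-1)=r$, Lemma \ref{L:tilde}(i) shows that the term with
\[
(d_1,\dots,d_r)=(\delta+r-2,\dots,\delta+1,\delta,0)
\]
is non-zero.

Suppose now that $m$ is positive and $q$-even with $\lambda(m)=1$. Summing over $d_1$ and $d_3$ with the help of \eqref{E:Tt}, we find
\[
\zeta_v(-m,s,-n)=-\sum_{d\geq 0}\Tt_d(m)\,\St_d(-s)\sum_{e<d}\St_e(n).
\]
Here $T_d(m)=0$ for $d\neq 0$, so $\Tt_d(m)=0$ for $d\notin\{0,\delta\}$. Hence (ii) also follows from \eqref{E:inner}. If $s$ is a negative integer, then the term with $(d_1,d_2,d_3)=(\delta+1,\delta,0)$ is non-zero by Lemma \ref{L:tilde}(i), and the zero is non-trivial. \qed

\begin{example}
Let $\delta\geq 2$. If $q>2$, then the series for $\zeta_v(-1,1-q)$ has exactly two non-zero terms, namely $-v$ and $v$. If $q=2$, then the non-zero values of $\St_d(1)$ are $1,1,v,v$, at $d=0,1,\delta,\delta+1$ respectively. Therefore
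\[
\zeta_v(-1,-1,-1)=v+v+v^2+v^2=0.
\]
\end{example}

\subsection{Proof of Theorem \ref{T:depth1}}
By \eqref{E:Tt}, the function $\zeta_v$ vanishes at the negative $q$-even integers. By continuity it vanishes at every $q$-even element of $\Sv$. So only $q$-odd elements need to be considered.

Let $s=(i,y)$ be $q$-odd, so that $\omega^i$ is a non-trivial character of $(A/v)^\times$. For $d\geq\delta$, the set $A_{+,d}$ meets all residue classes modulo $v$ equally often. Hence the sum of $\omega(a)^i$ over its elements prime to $v$ is zero. Setting
\[
\beta_i:=\sum_{d<\delta}\ \sum_{a\in A_{+,d}}\omega(a)^i\in\FF_{q^\delta}\subset A_v,
\]
we conclude that
\begin{equation}\label{E:beta}
\zeta_v(-s)\equiv\beta_i \pmod v,\qquad\text{with equality if } y=0.
\end{equation}
Thus $\zeta_v$ has a $q$-odd zero if and only if $\beta_i=0$ for some $q$-odd $i$.

By Goss's criterion \cite{Goss82}, the last condition is equivalent to $p\mid h_v^-$. We recall the reason. The class number formula \cite[Chap.~16]{Rosen} states that
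\[
h_v^-=\prod_{\chi}\ \sum_{d<\delta}\ \sum_{a\in A_{+,d}}\chi(a),
\]
where $\chi$ runs over the complex characters of $(A/v)^\times$ which are non-trivial on $\FF_q^\times$. Modulo a prime of $\ZZ[\mu_{q^\delta-1}]$ above $p$, whose residue field we identify with $\FF_{q^\delta}$, these characters reduce bijectively to the $\omega^i$ with $i$ $q$-odd. So $h_v^-$ reduces to the product of the corresponding $\beta_i$.

Now let $q>2$, $m\geq 1$ and $k=q^m+q-1$. Then $k$ is $q$-odd and $\sigma(k)=q<2(q-1)$, so $S_d(k)=0$ for $d\geq 2$. Writing $\theta^{q^m}+c=(\theta+c)+(\theta^{q^m}-\theta)$, we compute
\[
S_1(k)=\sum_{c\in\FF_q}(\theta+c)^q+(\theta^{q^m}-\theta)\sum_{c\in\FF_q}(\theta+c)^{q-1}=\theta-\theta^{q^m}.
\]
By \eqref{E:Euler} we have $\zeta_v(-k)=(1-v^k)(1+\theta-\theta^{q^m})$. If $v$ divides $\theta^{q^m}-\theta-1$, then \eqref{E:beta} gives $\beta_k=0$, and so $\zeta_v$ vanishes at the $q$-odd point $(-k,0)\in\Sv$.

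Finally, a root $\xi$ of such a prime $v$ satisfies $\xi^{q^m}=\xi+1$. Hence $\delta$ divides $pm$ but not $m$. For $m=p^e$ this forces $\delta=p^{e+1}$, so infinitely many primes occur. \qed

\section{Non-vanishing at Negative Integers}

\subsection{A Decomposition of $\zeta_v(-\fk)$}
In this subsection and the next, we assume that $\delta\geq 2$. For positive integers $n_1,\dots,n_m$, we define
\begin{align*}
U(n_1,\dots,n_m)&:=\sum_{d_1>\dots>d_m\geq\delta}\St_{d_1}(n_1)\cdots\St_{d_m}(n_m),\\
D(n_1,\dots,n_m)&:=\sum_{\delta>d_1>\dots>d_m\geq 0}S_{d_1}(n_1)\cdots S_{d_m}(n_m),
\end{align*}
and we let both be $1$ when $m=0$. The second sum is empty if $m>\delta$. Let $\fk\in\ZZ_{\geq 1}^r$ with $r\geq 2$, and write $\lambda_i:=\lambda(k_i)$. Grouping the terms of \eqref{E:zetav} by the number $j$ of indices $i$ with $d_i\geq\delta$, we obtain
\begin{equation}\label{E:decomp}
\zeta_v(-\fk)=\sum_{j=0}^rB_j,\qquad B_j:=U(k_1,\dots,k_j)\,D(k_{j+1},\dots,k_r).
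\end{equation}

The first part of the next lemma is proved by the argument of Shi \cite[\S 2.2]{Shi}.

\begin{lemma}\label{L:blocks}
\leavevmode
\begin{itemize}
\item[(i)] Let $m\geq 2$. Then $\ord_\theta U(n_1,\dots,n_m)=\sum_{i=1}^m\nu_{m-i}(n_i)$, and the same formula holds for $D$ if $m\leq\delta$. Each of the two sums is zero only if all its terms are zero.
\item[(ii)] If $n$ is $q$-odd, then $\ord_\theta U(n)=\ord_\theta D(n)=0$.
\item[(iii)] If $n$ is $q$-even, then $D(n)=-U(n)=T_{\delta-1}(n)$, and this is zero if and only if $\lambda(n)<\delta$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $e_i=d_i-\delta$ in the case of $U$ and $e_i=d_i$ in the case of $D$. By Lemma \ref{L:tilde}(iii), the corresponding term has valuation $\sum_i\nu_{e_i}(n_i)$, and always $e_i\geq m-i$.

If $\lambda(n_i)<m-i$ for some $i$, then all terms vanish. Otherwise the term with $e_i=m-i$ for all $i$ is non-zero. Every other term has $e_1>m-1$. By Theorem \ref{T:Shi} and \eqref{E:nu1}, its valuation is strictly larger, provided that $m\geq 2$ or that $n_1$ is $q$-odd. This proves (i) and (ii). Part (iii) follows from \eqref{E:Tt} and \eqref{E:ordT}.
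\end{proof}

\begin{proposition}\label{P:allzero}
If $B_j=0$ for all $j$, then $-\fk$ is a trivial zero or $\fk$ is exceptional for $v$.
\end{proposition}

\begin{proof}
Call $j\in\{0,\dots,r\}$ admissible if one of the terms of \eqref{E:zetav} collected in $B_j$ is non-zero. By the previous proof, this is equivalent to the two conditions
\begin{itemize}
\item[(a)] $\lambda_i\geq j-i$ for all $i\leq j$;
\item[(b)] $r-j\leq\delta$, and $\lambda_i\geq r-i$ for all $i>j$.
\end{itemize}
Condition (a) is preserved when $j$ decreases, and (b) is preserved when $j$ increases.

Assume that $-\fk$ is not a trivial zero, so that an admissible $j$ exists. As $B_j=0$, Lemma \ref{L:blocks} shows that every admissible $j$ satisfies one of the following:
\begin{itemize}
\item[($\alpha$)] $j=1$, $k_1$ is $q$-even and $\lambda_1<\delta$;
\item[($\beta$)] $j=r-1$, $k_r$ is $q$-even and $\lambda_r<\delta$.
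\end{itemize}
If ($\alpha$) holds, then $\lambda_1\geq 1$, and so $2$ is admissible as well. Hence the largest admissible index satisfies ($\beta$). Thus $r-1$ is admissible, $r$ is not, $k_r$ is $q$-even and $\lambda_r<\delta$.

If $\lambda_{r-1}=0$, then (E1) holds. If $\lambda_{r-1}\geq 1$, then $r-2$ is admissible because $\delta\geq 2$. It must satisfy ($\alpha$), so $r=3$ and $k_1$ is $q$-even. Since $3$ is not admissible while $\lambda_2\geq 1$, we have $\lambda_1<2$. Therefore $\lambda_1=1$ and (E2) holds.
\end{proof}

To compare degrees we use the following notion.

\begin{definition}
A finitely supported sequence $F:\ZZ_{\geq 0}\to A$ is \emph{increasing} if $\deg F(d)<\deg F(d')$ whenever $d<d'$ and $F(d)F(d')\neq 0$. It is \emph{weakly increasing} if the same holds with $\leq$ in place of the inequality between degrees.
\end{definition}

The termwise product of an increasing sequence and a weakly increasing one is increasing.

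\begin{lemma}\label{L:incr}
\leavevmode
\begin{itemize}
\item[(i)] Let $k\geq 1$. If $k$ is $q$-even, then $d\mapsto\Tt_d(k)$ is increasing and $d\mapsto\St_d(k)$ is weakly increasing. If $q$ is prime and $k$ is $q$-odd, then $d\mapsto\St_d(k)$ is increasing.
\item[(ii)] If $F_1,\dots,F_m$ are increasing, then $\sum_{d_1>\dots>d_m\geq 0}F_1(d_1)\cdots F_m(d_m)$ is zero only if all its terms are zero.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) follows from Lemmas \ref{L:deg} and \ref{L:tilde}, since the non-zero terms have degree less than $\delta k$ for $d<\delta$ and at least $\delta k$ for $d\geq\delta$.

For (ii), the coordinatewise maximum of two strictly decreasing tuples is strictly decreasing. So the finite set of tuples giving non-zero terms is closed under coordinatewise maxima. If it is non-empty, it has a greatest element, and the corresponding term has larger degree than all the others.
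\end{proof}

\subsection{Proof of Theorem \ref{T:class}}
Exceptional tuples give zeros by Theorem \ref{T:families}. We assume from now on that $\fk$ is not exceptional and that $-\fk$ is not a trivial zero, and we show that $\zeta_v(-\fk)\neq 0$. By Proposition \ref{P:allzero}, some $B_j$ is non-zero.

\medskip
\textit{Case 1: Condition (i) holds.} Then $\delta>\lambda_i$ for every $i$. Hence $S_d(k_i)=0$ and $\St_d(k_i)=-v^{k_i}S_{d-\delta}(k_i)$ for $d\geq\delta$, and we obtain
\begin{equation}\label{E:large}
B_j=(-1)^jv^{k_1+\dots+k_j}\,\zeta_A(-k_1,\dots,-k_j)\,\zeta_A(-k_{j+1},\dots,-k_r),
\end{equation}
where $\zeta_A$ of the empty tuple is $1$. (Formulas relating $v$-adic and $\infty$-adic values at negative integers were given earlier by Matsuzuki \cite[\S 4]{Matsuzuki}.) The product of the two zeta values in \eqref{E:large} lies in $A$ and has degree at most $\sum_i\lambda_ik_i<\delta\min_ik_i$. Therefore the non-zero $B_j$ have pairwise distinct degrees, and their sum is non-zero.

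\medskip
\textit{Case 2: $r=2$.} If $k_1$ and $k_2$ are both $q$-odd, then Lemma \ref{L:blocks} and \eqref{E:nu1} give $\ord_\theta B_1=0$ and $\ord_\theta B_0=\ord_\theta B_2=\nu_1(k_1)>0$. So $\zeta_v(-\fk)\neq 0$.

Suppose next that $k_1$ is $q$-even. By \eqref{E:Tt},
\[
\zeta_v(-\fk)=-\sum_{d\geq 0}\Tt_d(k_1)\St_d(k_2).
\]
By Lemma \ref{L:tilde}, a non-zero term with index $d<\delta$ has smaller degree than the term with index $d+\delta$. The non-zero terms with $d\geq\delta$ are those with $d=\delta+e$ and $0\leq e\leq\min(\lambda_1-1,\lambda_2)$. Their degrees are
\[
\delta(k_1+k_2)+g_e(k_1)+g_e(k_2).
\]
If $k_2$ is $q$-even, this is strictly increasing in $e$ by Lemma \ref{L:deg}(ii). If $k_2$ is $q$-odd, it is concave in $e$ by Theorem \ref{T:Sheats}(iii), and consecutive values are incongruent modulo $q-1$ by Lemma \ref{L:deg}(i). In both situations the maximum is attained exactly once, and the sum is non-zero.

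Suppose finally that $k_1$ is $q$-odd and $k_2$ is $q$-even. Then
\[
\zeta_v(-\fk)=\sum_{d\geq 1}\St_d(k_1)\Tt_{d-1}(k_2).
\]
If $\lambda_1=0$, the sum equals $-v^{k_1}T_{\delta-1}(k_2)$, which is non-zero because $\fk$ is not exceptional. Let $\lambda_1\geq 1$. As before, a non-zero term with index $d<\delta$ has smaller degree than the term with index $d+\delta$. The term with $d=\delta$ has degree less than $\delta(k_1+k_2)$. The remaining non-zero terms have $d=\delta+e$ with $1\leq e\leq\min(\lambda_1,\lambda_2)$, and their degrees are
\[
\delta(k_1+k_2)+g_e(k_1)+g_{e-1}(k_2).
\]
This is again concave in $e$, with consecutive values incongruent modulo $q-1$. So there is a unique term of largest degree.

\medskip
\textit{Case 3: Condition (iii) holds and $r\geq 3$.} We first treat the case in which $r=3$, $k_2$ is $q$-even, and $k_1,k_3$ are $q$-odd. Lemma \ref{L:blocks} gives $\ord_\theta B_1=\nu_1(k_2)=0$, while $B_0$, $B_2$ and $B_3$ have valuation at least $\nu_1(k_1)>0$. Hence $\zeta_v(-\fk)\neq 0$.

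In all other cases we start from the sequences $F_i(d):=\St_d(k_i)$ and sum over the outer indices whenever the corresponding entry is $q$-even:
\begin{itemize}
\item if $k_1$ is $q$-even, we delete $F_1$ and multiply $F_2(d)$ by $-\Tt_d(k_1)$;
\item if $k_r$ is $q$-even, we delete $F_r$ and multiply $F_{r-1}(d)$ by $\Tt_{d-1}(k_r)$.
\end{itemize}
By \eqref{E:Tt}, the nested sum formed from the remaining sequences is still $\zeta_v(-\fk)$. If a remaining index $i$ has $q$-even $k_i$, then $r=3$, $i=2$, and at least one of the two operations has been applied to $F_2$. So all remaining sequences are increasing by Lemma \ref{L:incr}(i). By Lemma \ref{L:incr}(ii), it suffices to exhibit one non-zero term of the new sum.

Choose $j$ with $B_j\neq 0$ and consider
\[
(d_1,\dots,d_r)=(\delta+j-1,\dots,\delta+1,\delta,\ r-j-1,\dots,1,0).
\]
Since $j$ satisfies conditions (a) and (b) in the proof of Proposition \ref{P:allzero}, this tuple is strictly decreasing and $\St_{d_i}(k_i)\neq 0$ for all $i$. It remains to check the new factors.

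Let $k_1$ be $q$-even. If $j\geq 2$, then $d_2=\delta+(j-2)$ with $j-2<\lambda_1$. If $j=0$, then $d_2=r-2<\min(\delta,\lambda_1)$. If $j=1$, then $U(k_1)\neq 0$ gives $\lambda_1\geq\delta>d_2$. In each case $\Tt_{d_2}(k_1)\neq 0$, by Lemma \ref{L:tilde}(ii) or \eqref{E:ordT}.

Let $k_r$ be $q$-even. Then $\Tt_{d_{r-1}-1}(k_r)$ equals $\Tt_0(k_r)=1$ if $j\leq r-2$, equals $D(k_r)\neq 0$ if $j=r-1$, and equals $\Tt_\delta(k_r)\neq 0$ if $j=r$.

So the new sum has a non-zero term, and the proof is complete. \qed

\begin{remark}
Formula \eqref{E:large} holds as soon as $\delta>\max_i\lambda_i$. If the $B_j$ are not all zero but their sum is, then the largest of their degrees is attained at least twice. These degrees are given by at most $r+1$ affine functions of $\delta$ with distinct slopes. Hence, for fixed $\fk$, the conclusion of Theorem \ref{T:class} can fail for at most $r$ values of $\delta>\max_i\lambda_i$.
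\end{remark}

\subsection{Proof of Theorem \ref{T:dense}}
Here $\delta\geq 1$ is arbitrary. The set where $\zeta_v$ is non-zero is open by continuity. Let $M=(q^\delta-1)p^N$ with $N\geq 0$. It suffices to find, in any given class of $(\ZZ/M\ZZ)^r$, a tuple $\fk$ of positive integers with $\zeta_v(-\fk)\neq 0$.

Every residue class modulo $M$ contains positive integers with arbitrarily large $\lambda$. Indeed, for $k\geq 1$ and $c$ sufficiently large, the integer $k+(q^{\delta b}-1)q^c$ is congruent to $k$ modulo $M$ and has at least $\delta b$ digits equal to $q-1$. Each such digit can serve as one of the entries $m_i$, so $\lambda\geq\delta b$ by Theorem \ref{T:Sheats}(i).

Choose $k_1$ in the prescribed class with $\lambda(k_1)\geq r$, and put $E:=\delta+\lambda(k_1)$. For $2\leq i\leq r$, choose $k_i'$ in the prescribed class with $\lambda(k_i')\geq E$, and set $k_i:=k_i'+Mq^n$. For large $n$, adding $Mq^n$ to the entry $m_0$ maps $\cU_d(k_i')$ into $\cU_d(k_i)$. Thus $dMq^n\leq g_d(k_i)\leq dk_i$ for $d\leq E$, and Lemma \ref{L:tilde}(i) gives
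\[
\deg\St_d(k_i)=dMq^n+O(1)\qquad(0\leq d\leq E,\ 2\leq i\leq r)
\]
as $n\to\infty$.

Every non-zero term of $\zeta_v(-\fk)$ has $d_1\leq E$, and therefore has degree $(d_2+\dots+d_r)Mq^n+O(1)$. The term with $d_i=E+1-i$ for all $i$ is non-zero, and it is the only one for which $d_2+\dots+d_r$ is maximal. Hence $\zeta_v(-\fk)\neq 0$ for all large $n$. \qed

\end{document}
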